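\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,total={5.5in,8.5in}]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lie}{\mathbf{Lie}}
\newcommand{\cLie}{\mathbf{cLie}}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}
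\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\curv}{curv}

\title{Connections form a curved Lie algebra:\\ a short proof of the Calaque--Campos--Nuiten theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calaque, Campos and Nuiten identified the $\infty$-category of Lie algebroids with a full subcategory of curved Lie algebras over the de Rham algebra. We give a short proof of their theorem, with no restriction on ranks or degrees. It uses an odd flow on the space of connections and one formal change of coordinates.
\end{abstract}

\tableofcontents

\section{Introduction}

A connection on a transitive Lie algebroid $\rho\colon L\to T_A$ is an $A$-linear section of $\rho$. Once a connection $\sigma$ is fixed, any other has the form $\sigma+\eta$ for a $\ker(\rho)$-valued one-form $\eta$, and its curvature is a quadratic polynomial in $\eta$. By the Bianchi identity, the three coefficients of this polynomial make the $\ker(\rho)$-valued forms into a curved Lie algebra.

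Curved $L_\infty$-algebras over the de Rham algebra are Costello's models for formal derived stacks \cite{Cos11}, and Grady and Gwilliam attached one to every Lie algebroid on a manifold \cite{GG20}. The main theorem of Calaque, Campos and Nuiten \cite[Theorem 5.1]{CCN} says that the two homotopy theories agree. Our purpose is to give a short proof of it.

\begin{introtheorem}[See Theorem \ref{thm:main}]\label{thm:A}
Let $A$ be a nonpositively graded cdga over a field $k$ of characteristic zero, either smooth, or cofibrant and locally of finite presentation. Give $\dR(A)$ the Hodge filtration. There is a fully faithful functor of $\infty$-categories
\[
\curv\colon \Lie(A/k)\longrightarrow \cLie_{\dR(A)},\qquad \curv(L)=\dR(A)\hot_A\ker(\rho).
\]
Its essential image consists of the \emph{normalized} curved $L_\infty$-algebras, meaning those $\g$ for which $\Gr\dR(A)\otimes_A\Gr^0\g\to\Gr\g$ is a quasi-isomorphism.
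\end{introtheorem}

The proof in \cite{CCN} embeds Lie algebroids into a slice of an $\infty$-category of curved Lie algebroids, and compares this slice with $\cLie_{\dR(A)}$ by identities between sums over unshuffles. The essential image is then found by homotopy transfer. These steps rest on complete operads, bar-cobar resolutions and (semi-)model categories of mixed-curved objects, all developed there.

The closest later work is that of Cattaneo and Jiang \cite{CJ26}. They compare transitive $L_\infty$-algebroids and $L_\infty$-spaces over dg manifolds through their Chevalley--Eilenberg algebras, and obtain an equivalence of ordinary categories which detects weak equivalences. Jiang \cite{Jia26} adds the structure of a category of fibrant objects, using curved homotopy transfer. Both papers treat bundles of finite total rank, whereas Theorem \ref{thm:A} concerns arbitrary cofibrant modules.

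The proof below works directly with the two simplicial categories in the statement. It needs no operads, curved algebroids, slice categories, model structures on algebras or homotopy transfer, and it never dualizes $L$ or $\g$. Beyond the definitions, it uses only standard facts about cofibrant dg modules. We do not reprove the other results of \cite{CCN}, such as presentability or their Theorem 5.2 on curved algebroids, because Theorem \ref{thm:A} is reached without them.

\subsection*{Outline and main results}

$\rhd$ \textbf{Section \ref{sec:flows}} recalls the two $\infty$-categories and rewrites an $L_\infty$-structure as a flow $u_\eps$ in an odd time $\eps$. The Jacobi identities become the group law, $\infty$-morphisms become equivariant maps, and Leibniz rules become the semilinearity of a derivative. This language is classical \cite{Vai97,Kon03}, and our way of avoiding signs is the ``even rules'' principle \cite{DM99}.

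\medskip

$\rhd$ In \textbf{Section \ref{sec:curv}} we let the flow of an algebroid act on the sections of its anchor. This defines $\curv$. The functor is bijective on simplicial sets of morphisms, essentially because every point lies on a constant section. The action on sections is a formal version of the AKSZ construction \cite{AKSZ97}. The view of transitive algebroids as $Q$-bundles is found in \cite{KS15}, and an analogous description of extensions of $L_\infty$-algebras in \cite{MZ12}.

\medskip

$\rhd$ In \textbf{Section \ref{sec:image}} the essential image is obtained from the following statement, which holds up to isomorphism and not just up to homotopy.

\begin{introtheorem}[See Proposition \ref{prop:product}]
Every normalized object of $\cLie_{\dR(A)}$ is $\infty$-isomorphic to the product of some $\curv(L)$ with a contractible dg $\dR(A)$-module, the latter having zero curvature and zero brackets.
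\end{introtheorem}

This is a curved, relative form of Kontsevich's decomposition of an $L_\infty$-algebra into a minimal and a linear contractible factor \cite[\S4.5]{Kon03}. We prove it by successive changes of coordinates, in the spirit of \cite[\S5]{HL09}. The contractible factor is then removed by an explicit homotopy.

\medskip

$\rhd$ \textbf{Section \ref{sec:examples}} spells out the cases of strict Lie algebroids and of smooth manifolds.

\subsection*{Notations and conventions}

Differentials have degree $1$. Modules are graded, and carry a differential only when called dg. Filtrations are decreasing, indexed by $\mathbb Z$, exhaustive and complete. An unfiltered module is placed in weight $0$. For a weight-graded module $M$ we put $\Tot M=\bigcup_p\prod_{q\geq p}M^q$. We write $\Omega_n$ for the polynomial forms on $\Delta^n$.

A dg module is \emph{cofibrant} if it is a retract of a semi-free one. We use the following standard facts (see e.g.\ \cite{BMR14}), which hold equally with a weight grading.
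\begin{itemize}
\item Cofibrant modules are projective as graded modules, and have the lifting property against surjective quasi-isomorphisms.
\item They are preserved by extension of scalars, and by restriction along $S_1\to S_2$ if $S_2$ is a cofibrant $S_1$-module.
\item If a short exact sequence splits as graded modules and two of its terms are cofibrant, then so is the third.
\item A quasi-isomorphism of cofibrant modules is a homotopy equivalence.
\end{itemize}

Throughout, $A$ is as in Theorem \ref{thm:A}, and
\[
T=\mathrm{Der}_k(A),\qquad B=\dR(A)=\prod_{p\geq 0}\Sym_A^p(\Omega^1_A[-1]),\qquad R=\Gr B .
\]
The total differential of $B$ is $d_B$. Forgetting differentials, $B=\Tot R$.

The dg module $\Omega^1_A$ is a retract of a semi-free module on finitely many generators. This is clear if $A$ is smooth. In the other case it holds because $A$ is a retract of a quasi-free cdga on finitely many generators of nonpositive degree. Hence $T$ and each $R^p$ are cofibrant over $A$, and finitely generated projective as graded modules.

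\section{$L_\infty$-structures as odd flows}\label{sec:flows}

This section sets up the language and recalls the definitions from \cite[\S3.3 and \S4.2]{CCN}.

\subsection{Recollections on formal series}

Let $V$ and $W$ be complete graded vector spaces. A \emph{series} $f\colon V\to W$ is a sequence of graded symmetric, filtration-preserving multilinear maps $f_n\colon V^{\times n}\to W$, $n\geq 0$, all of the same degree. It is \emph{small} if $f_0\in F^1W$. For unfiltered $W$ this means $f_0=0$.

A \emph{test algebra} is a finite-dimensional graded commutative algebra $\Lambda=k\oplus\m$ with $\m$ a nilpotent ideal. A \emph{point} of $V$ is an element $x$ of degree $0$ in $\m\otimes V+1\otimes F^1V$, for some $\Lambda$. The value and the derivative of $f$ at $x$ are the convergent sums
\[
f(x)=\sum_{n}\frac1{n!}f_n(x,\dots,x),\qquad f'(x)y=\sum_n\frac1{n!}f_{n+1}(y,x,\dots,x),
\]
where $f_n$ is extended to $\Lambda\otimes V$ by the Koszul rule.

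If $x=\sum_{i=1}^n\lambda_iv_i$, where the $\lambda_i$ are variables of degree $-|v_i|$ and square zero, then the coefficient of $\lambda_1\cdots\lambda_n$ in $f(x)$ is $\pm f_n(v_1,\dots,v_n)$. So a series is determined by its values. For the same reason, when $V$ and $W$ are modules over an algebra $S$, all $f_n$ are $S$-multilinear if and only if all $f'(x)$ are $S$-linear. We then call $f$ \emph{$S$-multilinear}.

Small series of degree $0$ send points to points, they can be composed, and the chain rule holds. We also allow series with coefficients in a test algebra, which we enlarge whenever convenient. Such a series of degree $0$ is small if its constant term is a point.

Write $X\bullet Y$ for the series $x\mapsto X'(x)Y(x)$. Its components are the usual sums over unshuffles of the composites $X_p\circ_1Y_q$. A \emph{vector field} is a small series $Q\colon V\to V$ of degree $1$. A curved $L_\infty$-structure on $\g$ is thus a vector field on $\g[1]$ with $Q\bullet Q=0$. An $\infty$-morphism is a small series $\Phi$ of degree $0$ with $\Phi\bullet Q=Q\circ\Phi$.

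Let $\eps$ and $\delta$ be free variables of degree $-1$, adjoined to the test algebra. The \emph{flow} of $Q$ is
\[
u_\eps(x)=x+\eps Q(x).
\]
It has inverse $u_{-\eps}$, since $\eps^2=0$. Taylor expansion gives $u_\eps u_\delta=u_{\eps+\delta}-\eps\delta\,Q\bullet Q$ and $\Phi u_\eps=\Phi+\eps\,\Phi\bullet Q$. The equations for structures and for morphisms therefore read
\begin{equation}\label{eq:flow}
u_\eps u_\delta=u_{\eps+\delta},\qquad\qquad \Phi u_\eps=u_\eps\Phi .
\end{equation}

Finally, let $D$ be a derivation of degree $1$ of $\Lambda\otimes S$, so that $1+\eps D$ is an algebra automorphism. An operator $\nabla$ of degree $1$ on a module satisfies $\nabla(cy)=D(c)y+(-1)^{|c|}c\nabla y$ if and only if $p=1+\eps\nabla$ is \emph{semilinear over $1+\eps D$}, that is,
\[
p(cy)=(1+\eps D)(c)\cdot p(y).
\]

\subsection{The two $\infty$-categories}

\begin{definition}
A \emph{curved $L_\infty$-algebra over $B$} is a complete $B$-module $\g$ with a curved $L_\infty$-structure $Q$, such that $Q_n$ is $B$-multilinear for $n\neq1$ and $Q_1$ is a derivation over $d_B$. Since $Q_0\in F^1$, the operator $Q_1$ makes $\Gr\g$ a weight-graded dg $R$-module.

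The simplicial category $\cLie_B$ has as objects those $\g$ which are retracts of a free complete $B$-module $B\hot W$ and for which $\Gr\g$ is cofibrant. An $n$-simplex from $\g$ to $\h$ is a $B$-multilinear $\infty$-morphism $\g\rightsquigarrow\Omega_n\hot\h$.
\end{definition}

\begin{definition}
An \emph{$L_\infty$-algebroid} is a dg $A$-module $L$ with an uncurved $k$-linear $L_\infty$-structure extending its differential, and an $A$-linear strict morphism $\rho\colon L\to T$. The brackets of arity at least $3$ are required to be $A$-multilinear, and $[v,aw]=\rho(v)(a)w+(-1)^{|a||v|}a[v,w]$.

The simplicial category $\Lie(A/k)$ has as objects the $L_\infty$-algebroids which are cofibrant over $A$ and have surjective anchor $\rho$. An $n$-simplex from $L$ to $H$ is an $A$-multilinear $\infty$-morphism
\[
\Phi\colon L\rightsquigarrow H\boxtimes\Omega_n=(\Omega_n\otimes H)\times_{\Omega_n\otimes T}T
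\qquad\text{with}\qquad\rho\Phi=\rho .
\]
\end{definition}

In both categories, two $n$-simplices are composed by extending the second one $\Omega_n$-multilinearly. Faces and degeneracies come from those of $\Omega_\bullet$.

\begin{remark}
The category $\Lie(A/k)$ presents dg Lie algebroids up to quasi-isomorphism, by the following results of Nuiten \cite[\S3 and \S5]{Nui19}. Dg Lie algebroids and $L_\infty$-algebroids carry Quillen equivalent semi-model structures, whose weak equivalences and fibrations are the quasi-isomorphisms and the surjections. Cofibrant objects are cofibrant over $A$, and the simplicial sets above are the derived mapping spaces. As in \cite[Theorem 5.1]{CCN}, we take the simplicial category as the definition, so these results play no part in the proof.
\end{remark}

We now express the Leibniz rules through flows. For a vector field on a complete $B$-module, the conditions on the $Q_n$ say exactly that
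\begin{equation}\label{eq:LB}
u_\eps'(x)\ \text{ is semilinear over }\ 1+\eps d_B\quad\text{for every point }x.
\end{equation}
For an algebroid, we identify points of $L[1]$ with elements $\xi$ of degree $1$ in $\m\otimes L$. With the usual suspension convention,
\[
u_\eps(\xi)=\xi+\eps\big(d\xi+\tfrac12[\xi,\xi]+\cdots\big),\qquad u_\eps'(\xi)=1+\eps\big(d+[\xi,-]+\cdots\big).
\]
A point $\tau$ of $T[1]$ is then a derivation of degree $1$ of $\Lambda\otimes A$, and we put $D_\tau=d_A+\tau$. Separating the powers of $\xi$, the conditions on the differential and the brackets of $L$ say exactly that
\begin{equation}\label{eq:LA}
u_\eps'(\xi)\ \text{ is semilinear over }\ 1+\eps D_{\rho(\xi)}\quad\text{for every point }\xi.
\end{equation}
The flow of the algebroid $T$ itself is $u^T_\eps(\tau)=\tau+\eps D_\tau^2$.

\section{Curved Lie algebras from Lie algebroids}\label{sec:curv}

Here we construct $\curv$ and show that it is fully faithful. The two lemmas below apply to arbitrary $A$-modules $N$ and $P$.

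\subsection{Forms as sections}

Let $\Gamma(N)$ be the space of $A$-multilinear series $T[1]\to N$, filtered by the order of vanishing at $0$. Since $T$ is finitely generated projective,
\[
\Gamma(N)=\prod_p\Hom_A\big(\Sym^p_A(T[1]),N\big)=B\hot_AN .
\]
In particular $B=\Gamma(A)$, with the pointwise product and with $(d_Ba)(\tau)=D_\tau a$ for $a\in A$. Cartan's formula for $d_B$ takes the form
\begin{equation}\label{eq:cartan}
(b+\eps d_Bb)(\tau)=(1+\eps D_\tau)\big(b(u^T_{-\eps}\tau)\big).
\end{equation}
Indeed, both sides are multiplicative and continuous in $b$, and they agree for $b=a\in A$. For $b=d_Ba$ the right side is $(1+\eps D_\tau)(D_\tau a-\eps D_\tau^2a)=D_\tau a$, which equals the left side. These elements generate $B$ topologically.

\begin{construction}\label{con:push}
A \emph{section} is a small series $\eta\colon T[1]\to N$ of degree $0$ with coefficients in a test algebra. The points of $\Gamma(N)$ are exactly the $A$-multilinear sections. Consider a small series of degree $0$ of the form
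\[
\Phi\colon T[1]\oplus N\longrightarrow T[1]\oplus P,\qquad \Phi(\tau,y)=\big(\alpha(\tau),\varphi(\tau,y)\big),
\]
with $\alpha$ invertible. We say that $\Phi$ \emph{covers} $\alpha$. It carries the graph of $\eta$ to the graph of the section
\[
(\Phi_*\eta)(\tau)=\varphi\big(\alpha^{-1}\tau,\eta(\alpha^{-1}\tau)\big).
\]
This construction has two properties:
\begin{enumerate}[label=(\alph*)]
\item $(\Psi\Phi)_*=\Psi_*\Phi_*$.
\item Two series covering the same $\alpha$ are equal as soon as they act in the same way on constant sections. Indeed, $(\tau,y)$ lies on the graph of the constant section $y$.
\end{enumerate}
\end{construction}

\begin{lemma}\label{lem:maps}
The assignment $\Phi\mapsto\Phi_*$ is a bijection between the following sets of small series of degree $0$:
\begin{enumerate}[label=(\arabic*)]
\item $A$-multilinear series $T[1]\oplus N\to T[1]\oplus P$ covering the identity;
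\item $B$-multilinear series $\Gamma(N)\to\Gamma(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $n$-th component of $\Phi_*$ sends $(\eta_1,\dots,\eta_n)$ to
\[
\tau\longmapsto\partial_y^n\varphi(\tau,0)\big(\eta_1(\tau),\dots,\eta_n(\tau)\big).
\]
It is $B$-multilinear and preserves filtrations. Since $\Gamma(N)=B\hot_AN$, restriction to constants identifies $B$-multilinear series $\Gamma(N)\to\Gamma(P)$ with $A$-multilinear series $N\to\Gamma(P)$. These are the $A$-multilinear series $\varphi(\tau,y)$ in two variables, and $\Phi_*$ restricts to $\varphi$. On both sides, smallness means $\varphi(0,0)=0$.
\end{proof}

\begin{lemma}\label{lem:fields}
The assignment $u_\eps\mapsto(u_\eps)_*$ is a bijection between:
\begin{enumerate}[label=(\arabic*)]
\item vector fields on $T[1]\oplus N$ whose flow covers $u^T_\eps$ and satisfies \eqref{eq:LA}, with $\rho$ the projection;
\item vector fields on $\Gamma(N)$ whose flow satisfies \eqref{eq:LB}.
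\end{enumerate}
\end{lemma}

\begin{proof}
Write $u_\eps(\tau,y)=(u^T_\eps\tau,\;y+\eps G(\tau,y))$ and $\bar\tau=u^T_{-\eps}\tau$. Note that $\eps D_{\bar\tau}=\eps D_\tau$. We have
\begin{equation}\label{eq:curv}
\big((u_\eps)_*\eta\big)(\tau)=\eta(\bar\tau)+\eps\,G(\tau,\eta(\tau)).
\end{equation}
Suppose that $\eta$ is $A$-multilinear. The graph of $(u_\eps)_*\eta$ is the series $u_\eps\circ(\id,\eta)\circ u^T_{-\eps}$. By the chain rule, its derivative at $\tau$ is a composite of three maps. The first is semilinear over $1-\eps D_\tau$, the second is linear, and the third is semilinear over $1+\eps D_\tau$. The composite is linear, so $(u_\eps)_*\eta$ is $A$-multilinear. Moreover, the components of \eqref{eq:curv} as a series in $\eta$ preserve orders of vanishing, because $\bar\tau=0$ for $\tau=0$, and $G(0,0)=0$. Hence $(u_\eps)_*$ is the flow of a vector field on $\Gamma(N)$.

The derivative of $(u_\eps)_*$ at $\eta$ sends $\zeta$ to the $N$-valued series
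\[
\tau\longmapsto u_\eps'\big(\bar\tau,\eta(\bar\tau)\big)\big(0,\zeta(\bar\tau)\big).
\]
Replacing $\zeta$ by $b\zeta$ multiplies this by $(1+\eps D_\tau)(b(\bar\tau))$, which is $(b+\eps d_Bb)(\tau)$ by \eqref{eq:cartan}. This proves \eqref{eq:LB}. The assignment is injective by property (b).

Conversely, let $Q$ be as in (2). Put $G(\tau,y)=Q(y)(\tau)$ for constant $y$, and define $u_\eps$ by the formula above. Its derivative is
\[
(\theta,z)\longmapsto\Big((u^T_\eps)'(\tau)\theta,\ \ (z+\eps\,\partial_yG\,z)+\eps\,\partial_\tau G\,\theta\Big).
\]
Each of the three terms is semilinear over $1+\eps D_\tau$. For the first, this holds because $T$ is an algebroid. For the second, it follows from \eqref{eq:LB} and $(d_Ba)(\tau)=D_\tau a$. The third is $A$-linear and divisible by $\eps$. So $u_\eps$ is as in (1). The vector field which it induces on $\Gamma(N)$ agrees with $Q$ on constants. As both satisfy \eqref{eq:LB}, their difference is $B$-multilinear, and therefore zero.
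\end{proof}

\subsection{The functor $\curv$}

For each object $L$ of $\Lie(A/k)$, choose a section of the anchor as a map of graded $A$-modules. This gives $L[1]=T[1]\oplus N$ with $N=\ker(\rho)[1]$. Let $\curv(L)[1]$ be $\Gamma(N)$ with the flow $(u_\eps)_*$, and put $\curv(\Phi)=\Phi_*$. Morphisms need not respect the chosen sections.

\begin{proposition}\label{prop:ff}
This defines a simplicial functor $\curv\colon\Lie(A/k)\to\cLie_B$ which is an isomorphism on all simplicial sets of morphisms. Every object of $\cLie_B$ whose underlying module is $B\hot_A\mathfrak n$, for an unfiltered $A$-module $\mathfrak n$, is isomorphic to some $\curv(L)$.
\end{proposition}

\begin{proof}
In each of the equations \eqref{eq:flow} for algebroids, both sides cover the same automorphism of $T[1]$. By properties (a) and (b), each equation holds if and only if it holds after applying $(-)_*$. So Lemma \ref{lem:fields} matches algebroid structures with curved $L_\infty$-structures over $B$, and Lemma \ref{lem:maps} matches their $\infty$-morphisms.

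As a dg $R$-module, $\Gr\Gamma(N)$ is $R\otimes_AN$. This is cofibrant if and only if $N$ is, as one sees by extending scalars along $A\to R\to A$. Since $T$ is cofibrant, this happens if and only if $L$ is cofibrant. In that case $N$ is a retract of a free module, hence so is $\Gamma(N)$. The conditions on objects therefore correspond.

It remains to treat $n$-simplices. If $H[1]=T[1]\oplus P$, then
\[
(H\boxtimes\Omega_n)[1]=T[1]\oplus(\Omega_n\otimes P),\qquad\Gamma(\Omega_n\otimes P)=\Omega_n\hot\Gamma(P),
\]
the latter because $T$ is finitely generated projective. Under this identification, the curved algebra associated with $H\boxtimes\Omega_n$ is $\Omega_n\hot\curv(H)$. Indeed, both vector fields satisfy \eqref{eq:LB}. On constants both equal $d_{\Omega_n}y+G(\tau,y)$, where the series $G$ of $H$ is extended $\Omega_n$-multilinearly in $y$.

The first paragraph now gives a bijection on $n$-simplices, natural in $\Omega_n$. In both categories, the composite of two $n$-simplices given by $\varphi(\tau,y)$ and $\psi(\tau,y)$ is given by $\psi(\tau,\varphi(\tau,y))$, with $\psi$ extended $\Omega_n$-multilinearly in its second variable. So composition is preserved, and so are identities.
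\end{proof}

Applying the proposition to identity morphisms shows that other choices of sections give a canonically isomorphic functor.

\section{The essential image}\label{sec:image}

For a weight-graded dg $R$-module $M$, let $\mu_M\colon R\otimes_AM^0\to M$ be the action map. Thus $\g$ is normalized when $\mu_{\Gr\g}$ is a quasi-isomorphism. We can now state the theorem in its final form.

\begin{theorem}\label{thm:main}
The functor $\curv\colon\Lie(A/k)\to\cLie_B$ is fully faithful. An object of $\cLie_B$ lies in its essential image if and only if it is normalized.
\end{theorem}

A normalized object may have generators in every weight, with no lower bound. We split off the superfluous ones, first on the associated graded and then by a change of coordinates.

\subsection{Splitting off a contractible factor}

\begin{lemma}\label{lem:linear}
Let $M$ be a cofibrant weight-graded dg $R$-module such that $\mu_M$ is a quasi-isomorphism. Then $M\cong(R\otimes_AN)\oplus C$, where $N$ is a cofibrant dg $A$-module in weight $0$ and $C$ is contractible.
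\end{lemma}

\begin{proof}
Let $N$ be the part of weight $0$ of $A\otimes_RM$, which is cofibrant over $A$. Let $q\colon M\to N$ be the projection. Since $R$ is cofibrant over $A$, so is $M^0$, and therefore $\mu_M$ is a homotopy equivalence. Applying $A\otimes_R-$ shows that the surjection $q\colon M^0\to N$ is a homotopy equivalence too. So it has a section $s$ which is a map of dg modules, and $i=\mu_M\circ(1\otimes s)\colon R\otimes_AN\to M$ is a quasi-isomorphism.

Ignoring differentials, $M$ is projective, so $q$ lifts to an $R$-linear map $\tilde q\colon M\to R\otimes_AN$ preserving weights. The composite $\tilde qi$ is the identity on the part $N$ of weight $0$, hence everywhere. It follows that the cokernel $C$ of $i$ is cofibrant. It is also acyclic, so it has a contraction $h$. If $j$ is a graded section of $M\to C$, then $djh+jhd$ is a section compatible with differentials.
\end{proof}

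\begin{proposition}\label{prop:product}
Let $\g$ be a normalized object of $\cLie_B$. Up to a $B$-multilinear $\infty$-isomorphism, we have $\g[1]=U\oplus K$ with vector field
\[
(x,z)\longmapsto\big(Q_U(x),\nabla z\big),
\]
where $(U,Q_U)=\curv(L)[1]$ for some $L$, and $(K,\nabla)$ is a complete dg $B$-module with a filtration-preserving $B$-linear contraction.
\end{proposition}

\begin{proof}
Put $V=\g[1]$ and $M=\Gr V$, and let $d$ be the differential of $M$.

\medskip\noindent\textit{The underlying module.}
Since $M$ is projective, the surjection of weight-graded $R$-modules $\bigoplus_pF^pV\to M$ has a section. This extends to a $B$-linear map $\Tot M\to V$ inducing the identity on $\Gr$, which is an isomorphism by completeness. By Lemma \ref{lem:linear} we may therefore write
\[
V=\Tot M=U\oplus K,\qquad U=\Gamma(N),\qquad K=\Tot C .
\]
Call a series $V\to V$ \emph{split} if it has the form $(x,z)\mapsto(X(x),\lambda z)$ with $\lambda$ linear. Split series are closed under $\bullet$. Every series is uniquely the sum of a split series and a \emph{remainder}. The remainder consists of the $U$-valued components with at least one input from $K$, and of all $K$-valued components other than the linear map $K\to K$.

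A small series $V\to V$ is a sum of homogeneous parts of arity $n$ which raise weights by exactly $w$. Here $w\geq0$, and $w\geq1$ if $n=0$. Give such a part the \emph{order}
\[
n-1+2w .
\]
Orders are nonnegative and add under $\bullet$, and only $(n,w)=(1,0)$ has order $0$. Hence $Q=d+Q^{(1)}+Q^{(2)}+\cdots$, with $Q^{(r)}$ of order $r$ and with $d$ split.

The operator $[d,X]=d\bullet X-(-1)^{|X|}X\bullet d$ preserves orders, split series and remainders. For $r\geq1$, the $B$-multilinear remainders of order $r$ form an \emph{acyclic} complex under this operator. Indeed, this complex is a finite sum of weight components of complexes
\[
\Hom_R\big(\Sym_R^a(\Gr U)\otimes_R\Sym_R^b(C),\,Z\big),\qquad Z\in\{\Gr U,\,C\},
\]
in which $b\geq1$ or $Z=C$. Each of these is contractible, because $C$ is contractible and $k$ has characteristic zero.

\medskip\noindent\textit{The change of coordinates.}
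Suppose that $Q$ is split in orders less than $r$, where $r\geq1$. Let $E$ be the remainder of $Q^{(r)}$. It is $B$-multilinear, since the off-diagonal blocks of the derivation $Q_1$ are $B$-linear. In order $r$, the equation $Q\bullet Q=0$ says
\[
[d,Q^{(r)}]=-\sum_{0<j<r}Q^{(j)}\bullet Q^{(r-j)} .
\]
The right side is split, so $[d,E]=0$. By acyclicity, $E=[d,Y]$ for a $B$-multilinear series $Y$ of degree $0$ and order $r$.

The small series $\Phi=\id+Y$ is invertible: solve $\Psi=\id-Y\circ\Psi$ order by order. Let $\tilde Q$ be the vector field with flow $\Phi u_\eps\Phi^{-1}$. This flow satisfies the group law, and it satisfies \eqref{eq:LB} by the chain rule. So $\tilde Q$ is again a curved $L_\infty$-structure over $B$. The relation $\tilde Q\circ\Phi=Q+Y\bullet Q$ gives
\[
\tilde Q^{(j)}=Q^{(j)}\quad(j<r),\qquad\qquad\tilde Q^{(r)}=Q^{(r)}-[d,Y]=Q^{(r)}-E .
\]
Thus $\tilde Q$ is split in orders up to $r$. Repeat this for $r=1,2,\dots$. The successive composites of the maps $\Phi$ stabilize in each order. Their limit is a $B$-multilinear $\infty$-isomorphism from $Q$ to a split structure $(Q_U,\nabla)$.

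\medskip\noindent\textit{The two factors.}
The algebra $(U,Q_U)$ has associated graded $R\otimes_AN$, so Proposition \ref{prop:ff} identifies it with some $\curv(L)[1]$. The operator $\nabla$ is a derivation over $d_B$ with $\nabla^2=0$, and it induces $d$ on $C$. Extend a contraction of $C$ to a $B$-linear map $h_0$ on $K$. Then $c=\nabla h_0+h_0\nabla$ is $B$-linear, commutes with $\nabla$, and induces the identity on $\Gr K$. So $c$ is invertible, and $h=h_0c^{-1}$ satisfies $\nabla h+h\nabla=\id$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Full faithfulness is contained in Proposition \ref{prop:ff}.

Let $\g$ be normalized. We may assume that $\g[1]=U\oplus K$ as in Proposition \ref{prop:product}, with $h$ a contraction of $K$. The inclusion of $U$ and the projection onto $U$ are strict morphisms, and their composite on $U$ is the identity. With $\Omega_1=k[t,dt]$, consider the $B$-linear map
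\[
U\oplus K\longrightarrow\Omega_1\hot(U\oplus K),\qquad(x,z)\longmapsto(x,\ tz+dt\cdot hz).
\]
It is a strict morphism, because
\[
(d_{\Omega_1}+\nabla)(tz+dt\cdot hz)=t\nabla z+dt\cdot(z-\nabla hz)=t\nabla z+dt\cdot h\nabla z .
\]
This $1$-simplex joins the other composite, at $t=0$, to the identity, at $t=1$. Hence $\g$ is equivalent to $\curv(L)$ in $\cLie_B$.

Conversely, $\curv(L)$ is normalized, since its associated graded is $R\otimes_A\ker(\rho)$. It remains to see that being normalized is invariant under equivalence. The constant terms of structures and morphisms lie in $F^1$. Therefore $\Phi\mapsto\Gr\Phi_1$ sends $\infty$-morphisms to maps of dg $R$-modules and preserves composition. A $1$-simplex gives a map $\Gr\g\to\Omega_1\otimes\Gr\h$, and integration over $\Delta^1$ turns this into an $R$-linear chain homotopy. So equivalent objects have homotopy equivalent associated graded modules. As $\mu_M$ is natural and $M\mapsto R\otimes_AM^0$ preserves homotopy equivalences, one of them is normalized if and only if the other is.
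\end{proof}

\section{Examples}\label{sec:examples}

We end with two special cases.

\begin{example}[Strict Lie algebroids]
Let $L$ be a dg Lie algebroid with a section $\sigma$ of its anchor. In \eqref{eq:curv} we then have
\[
\eps\,G(\tau,y)=\eps\Big(d(\sigma\tau+y)+\tfrac12[\sigma\tau+y,\sigma\tau+y]-\sigma(D_\tau^2)\Big).
\]
So the vector field of $\curv(L)$, evaluated at $\eta$, is the curvature of $\sigma+\eta$. Its constant term measures the failure of $\sigma$ to preserve differentials and brackets. Its linear term is the covariant derivative, and its quadratic term is the bracket of $\ker(\rho)$. There are no higher terms, so $\curv(L)$ is a curved Lie algebra. It is the one described in \cite[\S6.1]{CCN}.
\end{example}

\begin{example}[Smooth manifolds]
The hypotheses on $A$ were used only to know that $T$ is a retract of a semi-free module on finitely many generators, and that $B=\Gamma(A)$ has the differential \eqref{eq:cartan}. Both statements hold for $A=C^\infty(X)$ and $B=\Omega^*(X)$, where $X$ is a smooth manifold, by the Serre--Swan theorem and Cartan's formula. The same proof therefore identifies $\Lie(C^\infty(X)/\mathbb R)$ with the normalized objects of $\cLie_{\Omega^*(X)}$. This is the fully faithful embedding of \cite[\S6.3]{CCN}, together with its essential image.
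\end{example}

\end{document}
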